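# Real-rootedness of Kazhdan–Lusztig polynomials of paving matroids with large hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that the Kazhdan–Lusztig polynomial of a paving matroid of rank $d$ has only simple negative zeros if its hyperplanes have at most $d$ elements. We allow hyperplanes with up to $d+c(N^{1/3}+\sqrt{N/d})$ elements, where $N$ is the size of the ground set. With no restriction on the hyperplanes, we prove the same conclusion in rank at least $CN^{2/3}$, and for all but finitely many paving matroids that are orientable or representable in characteristic zero. We also show that Steiner systems with blocks of size a large multiple of $\sqrt{N/d}$, if they exist, give counterexamples.

## 1. Introduction

The Kazhdan–Lusztig polynomial $P_M(x)$ of a matroid was introduced in [EPW], and its coefficients are nonnegative [BHMPW]. Gedeon, Proudfoot and Young [GPY] conjectured that its zeros are real. Cheng and Liu [CL] gave counterexamples representable over finite fields. Call $M$ **good** if $P_M$ is constant or has only simple negative zeros.

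A matroid of rank $d$ is *paving* if all its $(d-1)$-subsets are independent. Each such subset then lies in exactly one hyperplane. The matroid is *sparse paving* if moreover every hyperplane has at most $d$ elements.

Real-rootedness was proved for uniform matroids of corank one in [GPY], for uniform matroids of corank at most 15 in [GLXYZ], and for sparse paving matroids on at most 30 elements in [FV]. Unimodality for sparse paving matroids was proved in [XZ]. The best previous result for paving matroids is the following.

**Theorem Z** (Zhang [Z, Theorem 1.1]). *Every sparse paving matroid is good.*

We extend it as follows.

**Theorem 1.** *There is an absolute constant $c>0$ such that a paving matroid of rank $d\ge1$ on $N$ elements is good whenever all its hyperplanes have at most*
$$d+c\bigl(N^{1/3}+\sqrt{N/d}\bigr)$$
*elements.*

The *excess* of a hyperplane $H$ is $|H|-d+1$. Let $\mathbf s$ be the excess of the hyperplane spanned by a uniformly random $(d-1)$-subset. Put $\omega(0)=1$ and $\omega(s)=\min\{1,(d+s)/s^3\}$ for $s\ge1$.

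**Theorem 2.** *There are absolute constants $C$ and $N_0$ such that a paving matroid $M$ of rank $d$ on $N\ge N_0$ elements is good if any one of the following holds:*

- *(a) $\mathbb E\,\omega(\mathbf s)\ge Cd/N$;*
- *(b) at least $\frac32\binom{N-1}{d-2}$ hyperplanes have exactly $d-1$ elements;*
- *(c) $d\ge CN^{2/3}$;*
- *(d) $M$ is orientable, or representable over a field of characteristic zero.*

We do not compute the constants, and we do not decide whether every paving matroid is good. The next theorem explains the obstacle.

**Theorem 3.** *There is an absolute constant $C'$ with the following property. Suppose that for some $d\ge7$ there are Steiner systems $S(d-1,h,N)$ with $N$ arbitrarily large and $C'\sqrt{N/d}\le h<N$. Then, for infinitely many of these pairs $(h,N)$, some paving matroid of rank $d$ on $N$ elements, with hyperplanes of size at most $h$, has a Kazhdan–Lusztig polynomial with nonreal zeros.*

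The classical bounds of Tits and Cameron (see [H, Proposition 4]) give only $h\le(1+o(1))\sqrt N$ here. So replacing $\sqrt{N/d}$ in Theorem 1 by a quantity of larger order would exclude Steiner systems that those bounds allow.

**Method and credit.** Applying factorial multiplier sequences to Chebyshev polynomials goes back, in this setting, to [GPY]. From [Z] we take the strategy of testing signs at the zeros of a comparison polynomial after a partial fraction expansion. The integral $I(z)$ below and its binomial expansion also come from [Z]. The new ingredients are a formula for hyperplanes of arbitrary size (Proposition 3.1), comparison polynomials adapted to the corank, and the inequalities of Lemma 4.1. We use Theorem Z itself only for uniform matroids, corank at most two, and the case of Theorem 1 in which its hypothesis already forces sparse paving.

Throughout, $m=N-d$ and $p_s=\Pr(\mathbf s=s)$. Implied constants are absolute unless stated otherwise.

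## 2. Interlacing

For a polynomial $f=\sum f_kx^k$ and a function $F$ of $k$, we write
$$Ff=\sum_k F(k)f_kx^k .$$
Thus $kf=xf'$ and $v^kf=f(vx)$. Multiplication by $x$ has its usual meaning.

Let $\mathcal R$ be the set of nonzero real-rooted polynomials with nonnegative coefficients. List zeros in decreasing order, padding the list with $-\infty$. Write $f\le h$ if, for every $i$, the $i$th zero of $f$ is at most the $i$th zero of $h$. This relation is transitive. Write $f\preceq h$ if $f\le h\le xf$, that is, if the zeros interlace. Equivalently, $h/f$ maps the upper half-plane into its closure. Equivalently again, $h/f$ is a nondecreasing affine function plus simple fractions with real poles and nonpositive residues.

We use three standard facts; see [RS] and [Z, Section 2].

**(I1)** If $f$ has simple zeros, and either $f\preceq h_1,h_2$ or $h_1,h_2\preceq f$, then $h_1h_2\ge0$ at every zero of $f$.

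**(I2)** Let $f\in\mathcal R$. Let $p,q$ be affine functions of $k$, nonnegative on the support of $f$, with $pf,qf\ne0$ and $(q/p)'\ge0$. Then $pf,qf\in\mathcal R$ and $pf\preceq qf$. Indeed, $qf/pf$ is the Möbius map $q/p$ composed with $xf'/f$.

**(I3)** Call $\Gamma(k)$ a *multiplier* if it is a product of factors $1/(k+i)!$, $1/(i-k)!$ and affine functions, each positive from $k=0$ up to the degrees concerned. A multiplier preserves $\mathcal R$, the relation $\preceq$, and simplicity of zeros.

**Lemma 2.1.** *Let $q\in\mathcal R$ be divisible by $x^2$, let $j\ge2$, and put $\beta=2/(j+1)$. Then $(k-\beta)q\preceq k(k+j-1)q$.*

*Proof.* By continuity, assume that $q/x^2$ has simple negative zeros $z_i$. Put $p=(k-\beta)q$ and $\gamma=\beta(\beta+j-1)$, and note that $\gamma\le2-\beta$. Then
$$\frac{k(k+j-1)q}{p}=j-1+\beta+\frac{xp'+\gamma q}{p},$$
which is bounded near $0$ and $\infty$. With $w_i=x/(x-z_i)$ we have $p/q=2-\beta+\sum w_i$. At a negative zero of $p$, therefore,
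$$xp'/q=\sum w_i(1-w_i)\le\sum w_i=\beta-2\le-\gamma .$$
So the zero is simple, and the residue there is $x\bigl(1+\gamma q/(xp')\bigr)\le0$. ∎

For $D\ge3$ put $T_D=\sum_{k\le D/2}\frac{D}{D-k}\binom{D-k}{k}x^k$ and $U_D=(1-2k/D)T_D$. For $x=-1/(4\cos^2\theta)$ with $0<\theta<\pi/2$, the Chebyshev identities read
$$T_D(x)=2|x|^{D/2}\cos D\theta,\qquad U_D(x)=|x|^{(D-1)/2}\frac{\sin D\theta}{\sin\theta}.$$
Hence both polynomials have simple zeros, all less than $-1/4$. By (I2), $U_D\preceq T_D$.

**Lemma 2.2.** *For $v>1$ we have $U_D\preceq(v^{D/2}\pm v^k)T_D$ and $(v^{(D-1)/2}\pm v^k)U_D\preceq T_D$.*

*Proof.* At a zero $z$ of $U_D$, the identities give $|T_D(vz)|\le v^{D/2}|T_D(z)|$. At a zero $z$ of $T_D$, they give $|U_D(vz)|\le v^{(D-1)/2}|U_D(z)|$, because $\theta$ increases with $|x|$. So the relevant quotients have residues of the same weak signs as $T_D/U_D$ and $U_D/T_D$. All the polynomials have nonnegative coefficients, so the quotients also behave as required at infinity. ∎

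## 3. A formula for paving matroids

Let $d\ge5$ and $m\ge1$. From now on,
$$a=d-k,\qquad \kappa=\frac{d-1}2,\qquad Y=\kappa(\kappa-1),\qquad \chi=\frac{a-2}{a},$$
$$G=\sum_{1\le k\le\kappa}\frac{(d-1)!\,x^k}{k!\,(k-1)!\,(d-2k-1)!\,(a-1)(a-2)} .$$
If $F$ has a simple pole at $k=0$, then $FG$ includes a constant term, obtained by writing $1/(k-1)!=k/k!$.

With $(p)_j=p(p+1)\cdots(p+j-1)$, define the rational function
$$
\begin{aligned}
\Phi_s(p,q)&=\int_0^1\!\!\int_0^1t^{p-1}u^{q-1}(1-t)(1-u+ut)^s\,dt\,du\\
&=\sum_{j=0}^s\frac{s!}{j!\,(q+j)_{s-j+1}\,(p+j)_2}
=\sum_{j=0}^s(-1)^j\binom sj\frac{(j+1)!}{(q+j)\,(p)_{j+2}} .
\end{aligned}\tag{1}
$$
The two sums come from expanding $((1-u)+ut)^s$ and $(1-u(1-t))^s$. For $p\ge1$ and $q>2$,
$$\frac1{q(p+s)(p+s+1)}\le\Phi_s(p,q)\le\frac1{(q-2)(s+1)(s+2)} .\tag{2}$$
For the lower bound use $1-u+ut\ge t$. For the upper bound, drop $t^{p-1}$ and integrate $y=1-t$ over $[0,1/u]$. By dominated convergence, the upper bound is asymptotically exact as $s\to\infty$.

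Put
$$
\begin{aligned}
A&=m(m+1)(a-1)\chi\,\Phi_{m-1}(k,a+1), & B_s&=k(k-1)(a-2)\,\Phi_s(k-1,a),\\
R&=m(m+1)(\kappa-k)(a-2)\,\Phi_{m-1}(k,a), & D_s&=\chi-B_s .
\end{aligned}
$$
By (1), $B_0=\chi$ and
$$\frac{D_s}{\chi}=\sum_{j=1}^s(-1)^{j-1}\binom sj\frac{a\,(j+1)!}{(a+j)\,(k+1)_j}.\tag{3}$$
Also $B_s(1)=(d-3)\,s!/(d-1)_{s+1}$. Hence, for fixed $d$ and integers $1\le k\le\kappa$,
$$s^2B_s\to k(k-1)\quad(s\to\infty),\qquad R\to\kappa-k\quad(m\to\infty).\tag{4}$$

**Proposition 3.1.** *For a paving matroid $M$ of rank $d$ and corank $m$,*
$$P_M=\binom N{d-1}\bigl(A-\chi+\mathbb E\,B_{\mathbf s}\bigr)G .\tag{5}$$
*Moreover,*
$$NA=(m+1)D_m+2R .\tag{6}$$

*Proof.* Let $P_{m,d}$ be the polynomial of the uniform matroid of rank $d$ and corank $m$. By [GLXYZ, Theorem 1.3], for $1\le k\le\kappa$,
$$[x^k]P_{m,d}=\frac1a\binom Nk\sum_{j=0}^{m-1}\binom{a+j}{j+k+1}\binom{k-1+j}{j}.$$
By the first sum in (1), this equals
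$$\frac{N!}{(m-1)!}\,\frac{\Phi_{m-1}(k,a+1)}{a\,k!\,(k-1)!\,(d-2k-1)!}.$$
So $P_{m,d}=\binom N{d-1}AG$, and the pole of $A$ at $0$ supplies the constant term $1$.

By [FNV, Theorem 1.4], $P_M$ is obtained from $P_{m,d}$ by subtracting, for each hyperplane of excess $s\ge1$, a polynomial depending only on $s$ and $d$. Taking $M$ to be a uniform matroid plus a coloop shows that this polynomial is $P_{s,d}-P_{s,d-1}$. By the last display it equals $\binom{d-1+s}{s}\chi SG$, where
$$S=s\bigl[(a-1)(a+k+s)\Phi_{s-1}(k,a+1)-a(a-k-1)\Phi_{s-1}(k,a)\bigr].$$
Insert the second sum in (1), and use $s\binom{s-1}{j-1}=j\binom sj$ and $s\binom sj=j\binom sj+(j+1)\binom s{j+1}$. The coefficient of $(-1)^{j-1}\binom sj$ in $S$ becomes
$$\frac{j!}{(k)_{j+1}}\left[\frac{j(a-1)(a+k+j)}{a+j}-\frac{(a-1)(j-1)(k+j)+ja(a-k-1)}{a+j-1}\right].$$
The second fraction equals $j(a-1)-k$, so the bracket equals $ka(j+1)/(a+j)$. By (3), $\chi S=D_s$.

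A hyperplane of excess $s$ contains $\binom{d-1+s}s$ subsets of size $d-1$, so (5) follows. The identity $\chi S=D_s$ at $s=m$ is (6). ∎

We next separate the poles of $\Phi_s$. Fix an integer $e\ge5$ and let $p+q=e+1$. In (1), substitute $t=vu$ on $\{t<u\}$ and $u=zt$ on $\{u<t\}$. This gives
$$\Phi_s(p,q)=\sum_{j=0}^{s+1}\frac{c_j}{p+j}+\int_0^1z^{q-1}I(z)\,dz,\tag{7}$$
where $c_j$ and $I$ depend on $(s,e)$ and are defined by
$$\sum_jc_jv^j=\int_0^1u^e(1-uv)(1-u+u^2v)^s\,du,\qquad I(z)=\int_0^1t^e(1-t)\bigl(1-zt(1-t)\bigr)^s\,dt .$$
Set $c_j=0$ for $j>s+1$. Put $\alpha_j=c_0+\dots+c_j$ and $\vartheta=z\,d/dz$.

**Lemma 3.2.**

1. *We have $0<c_j\le\frac1{e+s+1}\bigl(\frac s{e+s}\bigr)^{s-j}$ for $j\le s$. Also $c_s=\frac{e+s}{(e+2s)(e+2s+1)}$ and $c_{s+1}=-\frac1{e+2s+2}$. Every $\alpha_j$ is positive, and $\alpha_s\ge\frac1{e+2s+2}$.*
2. *For $s\ge1$, $\sum_{j\ge0}\alpha_j/(j+1)^3=O(s^{-4})$.*
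3. *On $[0,1]$, $I$ is nonincreasing and $z^2I$ is nondecreasing. Also $I(1)\ge(e+s+2)^{-2}$.*
4. *For each fixed $i\ge0$, uniformly in $s\ge1$, $e$ and $0<z\le1$,*
$$\vartheta^iI=O(1/e^2),\qquad\vartheta^i\bigl(I-I(0)\bigr)=O(s/e^3),\qquad\vartheta^i(2+\vartheta)I=O\bigl(e/(sz)^3\bigr).$$

*Proof.* (1) Expanding and evaluating beta integrals gives the value of $c_{s+1}$ and
$$c_j=\frac{s!\,(e+2j-1)!\,(e+j)}{j!\,(e+s+j+1)!}\qquad(j\le s).$$
Dropping the term $-uv$ gives
$$c_j\le\binom sj\int_0^1u^{e+j}(1-u)^{s-j}du=\frac1{e+s+1}\prod_{i=j+1}^s\frac i{e+i}.$$
Finally, $\alpha_j=I(1)>0$ for $j>s$, and $\alpha_s=I(1)-c_{s+1}$.

(2) Sum by parts and substitute $y=1-uv$, noting that $1-v\le y$:
$$\sum_j\frac{2\alpha_j}{(j+1)_3}=\int_0^1(1-v)\sum_jc_jv^j\,dv\le\iint_{1-u\le y}u^3y^2\exp(-suy)\,du\,dy .$$
Here $u,y\in[0,1]$. The region $y\le\frac12$ contributes at most $\int_0^\infty y^3\exp(-sy/2)\,dy$. The rest contributes at most $\int_0^\infty u^3\exp(-su/2)\,du$.

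(3) Clearly $I$ is nonincreasing. The bound on $I(1)$ follows from $1-t(1-t)\ge t$. Since $1-zt(1-t)=(1-\frac z4)+\frac z4(2t-1)^2$, we have
$$I=\sum_i\binom si\Bigl(\frac z4\Bigr)^i\Bigl(1-\frac z4\Bigr)^{s-i}v_i,$$
$$v_i=\int_0^1t^e(1-t)(2t-1)^{2i}dt=2^{-e}\sum_h\frac{\binom{e-1}{2h}}{(2i+2h+1)(2i+2h+3)} .$$
The operator $2+\vartheta$ replaces $v_0$ by $2v_0$. For $i\ge1$ it replaces $v_i$ by
$$(i+2)v_i-iv_{i-1}=2^{-e}\sum_h\frac{(4h-2)\binom{e-1}{2h}}{(2i+2h-1)(2i+2h+1)(2i+2h+3)} .$$
Only the term $h=0$ is negative. As $e\ge5$, the terms $h=1$ and $h=2$ are at least $\frac67$ and $\frac17$ of its absolute value. So $(2+\vartheta)I\ge0$.

(4) Put $w=t(1-t)$ and $\Psi=(1-zw)^s$. Since $zw\le\frac14$, we have $\vartheta^i\Psi=O(\exp(-szw/2))$ and $\vartheta^i(\Psi-1)=O(sw)$. These give the first two bounds. Integrating $\partial_t\bigl(t^{e+1}(1-t)^2\Psi\bigr)$ over $[0,1]$, and using $w\,\partial_t\Psi=(1-2t)\vartheta\Psi$, gives
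$$(2+\vartheta)I=(e+3+2\vartheta)\int_0^1t^e(1-t)^2\Psi\,dt .$$
The third bound now follows from $\int_0^1w^2\exp(-szw/2)\,dt=O((sz)^{-3})$. ∎

## 4. Test functionals

Let $d\ge7$ and choose $l\in\{2,3,\dots\}\cup\{\infty\}$. Put $V=(k+l)(k+l-1)$ if $l$ is finite, and $V=1$ if $l=\infty$. Define
$$f=V^{-1}G,\qquad\psi=(\kappa-k)f,\qquad\Gamma=\frac1{k!\,(a-1)!\,V}.$$
Comparing coefficients shows that, up to positive constants,
$$f=\Gamma(xT_{d-3}),\qquad\psi=\Gamma(xU_{d-3})=(a-3)\Gamma(xT_{d-4}).\tag{8}$$
Writing $1/k!=(k+1)\cdots(k+i)/(k+i)!$ with $i$ large shows that $\Gamma$ is a multiplier. It remains one after division by distinct factors $k+j$ with integers $j\ge1$, $j\notin\{l-1,l\}$. So the corresponding quotients of $f$ and $\psi$ lie in $\mathcal R$.

By (8), $f$ and $\psi$ have simple zeros and $\psi\preceq f$. Their only common zero is $0$, since $\psi=\kappa f-xf'$. Let $\xi_1>\dots>\xi_n$ be the negative zeros of $\psi$, where $n=\lfloor d/2\rfloor-2$. Then
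$$(-1)^{i-1}f(\xi_i)>0,\qquad\sum_i\frac1{|\xi_i|}=\frac{[x^2]\psi}{[x]\psi}\le\frac{(d-2)(d-5)}2 .\tag{9}$$

Fix one of these zeros $\xi$, and define
$$\Lambda(F)=\frac{(Ff)(\xi)}{f(\xi)},\qquad u_j=-\Lambda\Bigl(\frac{\kappa-k}{k+j}\Bigr),\qquad y_j=j(j+1)u_j .$$
Then
$$\Lambda(1)=1,\qquad\Lambda(k)=\kappa,\qquad\Lambda\Bigl(\frac1{k+j}\Bigr)=\frac{1-u_j}{\kappa+j}.\tag{10}$$
All estimates below are uniform in $\xi$.

**Lemma 4.1.**

- *(a) $|\Lambda(v^k)|\le v^\kappa$ for $v\ge1$. In particular, $|\Lambda(1/a)|\le1/(\kappa+1)$ and $\frac12\le\Lambda(\chi)\le\frac32$.*
- *(b) $u_j\ge0$ for $j\ge1$ with $j\notin\{l-1,l\}$.*
- *(c) For $1\le j\le l-2$, we have $y_j\le Y$ and $y_{j-1}\le(1-j^{-3})y_j$.*
- *(d) For $0\le j\le l-2$, we have $u_j=O\bigl(d^2/(j+1)^2\bigr)$.*
- *(e) Let $l=\infty$ and $\mu=\Lambda(k(k-1)\chi)$. Then $\mu\ge1$, and $|\Lambda(k(k-1)\chi v^k)|\le\mu v^\kappa$ for $v\ge1$.*

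*Proof.* (a) Lemma 2.2 and (8) give $\psi\preceq(v^\kappa\pm v^k)f$ for $v>1$. Apply (I1). The remaining claims follow from $1/a=\int_0^1z^{d-1-k}dz$ and $\kappa\ge3$.

(b) By (I1), $\psi\preceq Ff$ implies $\Lambda(F)\ge0$. Put $q=(k+j)^{-1}\psi$. By (I2), $q\preceq\psi$, and so $\psi\preceq xq$. Hence $\xi q(\xi)/f(\xi)\ge0$ by (I1), which says that $u_j\ge0$.

For the other parts, put $\varepsilon=V(k)/V(k-1)$ and $\kappa'=\kappa-\frac12$. Comparing consecutive coefficients of $G$ gives
$$k(k-1)\chi\varepsilon f=4x\cdot\bigl((\kappa'-k)\psi\bigr).\tag{11}$$

(c) Put $F=k(k-1)/(k+j)$. By (I2), $\psi\le f\le Ff$. For finite $l$ we have $\varepsilon=(k+l)/(k+l-2)$, and (I2) gives
$$Ff\le\frac{k(k-1)}{k+l-2}f\le k(k-1)\varepsilon f .$$
The outer inequality also holds for $l=\infty$. By (8), the polynomial $X=x\cdot\bigl((a-3)^{-1}\psi\bigr)$ lies in $\mathcal R$. By (11) and (I2),
$$k(k-1)\varepsilon f=4a(d/2-k)X\le(d/2-k)X\le(a-2)X=x\psi .$$
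Therefore $\psi\preceq Ff$. By (10), $0\le\Lambda(F)=(Y-y_j)/(\kappa+j)$.

The second claim is trivial for $j=1$. For $j\ge2$, put $\beta=2/(j+1)$ and $q=\frac{k-1}{(k+j)(k+j-1)}f$. This polynomial is divisible by $x^2$. By (I2) and Lemma 2.1,
$$\psi\le\frac{(k-1)(k-\beta)}{(k+j)(k+j-1)}\psi\le(k-\beta)q\le k(k+j-1)q=Ff\le x\psi .$$
Hence
$$0\le\Lambda\Bigl((\kappa-k)\frac{(k-1)(k-\beta)}{(k+j)(k+j-1)}\Bigr)=(j+1)(j+\beta)u_j-j(j-1+\beta)u_{j-1}.$$
This rearranges to $y_{j-1}\le\bigl(1-\frac2{j(j^2+1)}\bigr)y_j$, which implies the claim.

(d) For $j\ge1$ use (b) and (c). For $j=0$, divide the coefficients in (11) by $k-1$. With our convention for poles at $0$, the resulting identity also holds at $k=1$. It gives
$$\Lambda(k\chi\varepsilon)=4|\xi|\kappa'u_0 .$$
The partial fraction expansion of $k\chi\varepsilon$ has the form $k+O(1)+\frac{O(d)}a+\frac{O(l-2)}{k+l-2}$, with the last term absent if $l\in\{2,\infty\}$. By (10) and parts (a)–(c), $\Lambda(k\chi\varepsilon)=O(d)$. Now (9) gives $u_0=O(d^2)$.

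(e) Lemma 2.2 and the last expression in (8) give $(v^{\kappa-1}\pm v^k)(\kappa'-k)\psi\preceq\psi$ for $v>1$. By (I1) and (11), $|\Lambda(k(k-1)\chi v^k)|\le|\mu|v^\kappa$.

Put $\mu_0=\Lambda(k(k-1))$. The function $(\kappa'-k)(\kappa-k)-k(k-1)$ is affine, so (10) and (11) give $\mu=4|\xi|(Y-\mu_0)$. The function $k(k-1)/a$ is affine plus $d(d-1)/a$, so (a) gives $\Lambda(k(k-1)/a)\le Y/(\kappa+1)\le Y/4$. Thus $\mu\ge\mu_0-Y/2$. Combining these facts,
$$\mu\Bigl(1+\frac1{4|\xi|}\Bigr)\ge\frac Y2 .$$
By (9), $1+\frac1{4|\xi|}\le1+\frac{(d-2)(d-5)}8\le\frac Y2$. So $\mu\ge1$. ∎

Let $F$ be a rational function whose poles are simple and lie at integers. Its partial fractions at poles $k\ge d$ sum to $\int_0^1z^{a-1}K_F(z)\,dz$ for a polynomial $K_F$. Put
$$\|F\|=\int_0^1z^\kappa|K_F(z)|\,dz .$$
Multiplying $F$ by $k$ applies $d+\vartheta$ to $K_F$. In particular, multiplying by $a-2$ applies $-(2+\vartheta)$. So (7) and Lemma 3.2(4) bound the norms we need.

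Suppose that $F=O(k)$ at infinity, and that its other poles are at points $-j\le0$ with residues $\rho_j$. Then (10) and Lemma 4.1(a) give
$$\Lambda(F)=F(\kappa)-\sum_{j\ge0}\frac{\rho_ju_j}{\kappa+j}+O(\|F\|).\tag{12}$$

## 5. Large corank

**Proposition 5.1.** *Let $d\ge7$ and $l=\infty$. There is an absolute constant $c_*>0$ such that $\Lambda(B_s)\ge c_*\omega(s)$ for all $s\ge0$. Moreover, for $m\ge d$,*
$$\Lambda(A-\chi)\ge-\frac{d-1}N\Lambda(\chi)-O(d^2/N^2).\tag{13}$$

*Proof.* The case $s=0$ follows from Lemma 4.1(a), so let $s\ge1$. Put
$$\pi_j=\frac{k(k-1)}{(k+j)(k+j-1)}=1+\frac{j(j-1)}{k+j-1}-\frac{j(j+1)}{k+j}.$$
Use (7) with $e=d-2$, then sum and integrate by parts:
$$B_s=\sum_{j\ge0}\alpha_j(a-2)\pi_j+k(k-1)\chi\Bigl(I(1)+\int_0^1z^a\bigl(-I'(z)\bigr)dz\Bigr).\tag{14}$$

We have $\Lambda((a-2)\pi_0)=\kappa-1$. For $j\ge1$, formula (10) and $y_{j-1}\le y_j$ give
$$\Lambda(\pi_j)=\frac Y{(\kappa+j)(\kappa+j-1)}+\frac{y_j}{\kappa+j}-\frac{y_{j-1}}{\kappa+j-1}\ge\frac{Y-y_j}{(\kappa+j)^2}.$$
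Also $\Lambda((\kappa-k)\pi_j)=y_j-y_{j-1}\ge y_j/j^3$. Since $a-2=(\kappa-1)+(\kappa-k)$ and $0\le y_j\le Y$,
$$\Lambda\bigl((a-2)\pi_j\bigr)\ge Y\min\Bigl\{\frac{\kappa-1}{(\kappa+j)^2},\frac1{j^3}\Bigr\}.\tag{15}$$

Lemma 3.2(3) gives $I(z)\le I(1)/z^2$, so
$$\int_0^1z^{\kappa+1}(-I')\,dz=(\kappa+1)\int_0^1z^\kappa I\,dz-I(1)\le\frac{2I(1)}{\kappa-1}.$$
By Lemma 4.1(e), the value of $\Lambda$ on the last term of (14) is therefore at least
$$\frac{\kappa-3}{\kappa-1}\cdot\frac1{(d+s)^2}\ge0 .\tag{16}$$

Thus every term of (14) contributes nonnegatively, and $\Lambda(B_s)>0$. The uniform bound follows in three cases.

- If $s\le d$, use (15) with $j=s$, together with $\alpha_s\ge1/(d+2s)$.
- If $s>d\ge8$, use (16).
- If $d=7$, then $G=\frac12(3x+30x^2+20x^3)$ and $\xi=-\frac15$. By (4), $s^2\Lambda(B_s)\to\Lambda(k(k-1))=\frac{36}{11}$. Together with positivity, this gives the bound.

To prove (13), apply (12) to
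$$F=A-\frac{m+1}N\chi=\frac{2R-(m+1)B_m}N,$$
where the second equality is (6). We have $R(\kappa)=0$, and $0\le B_m(\kappa)\le Y/m^2$ by (2). So $F(\kappa)=O(d^2/m^2)$.

The third bound of Lemma 3.2(4), with $\int_0^1z^{\kappa-3}dz=O(1/d)$, gives $\|B_m\|=O(d^2/m^3)$ and $\|R\|=O(d/m)$. So $\|F\|=O(d/m^2)$.

The residues $\rho_j$ of $F$ are those of $A$. Taking $(s,e)=(m-1,d)$ in (7),
$$\rho_j=m(m+1)\frac{(d+j-1)(d+j-2)}{d+j}\,c_j .\tag{17}$$
Put $w_j=\frac{(d+j-1)(d+j-2)}{(d+j)(\kappa+j)}u_j$. For $j\ge1$ this equals $\sigma_jy_j$, where the explicit positive factor $\sigma_j$ satisfies $\sigma_j=O(j^{-2})$ and $\sigma_j-\sigma_{j+1}=O(j^{-3})$. Since $y_j\le y_{j+1}\le Y$,
$$w_j-w_{j+1}\le O\bigl(d^2/(j+1)^3\bigr).$$
This also holds for $j=0$, by Lemma 4.1(d). As $w_j\to0$, Lemma 3.2(2) gives
$$\sum_j\frac{\rho_ju_j}{\kappa+j}=m(m+1)\sum_{j\ge0}\alpha_j(w_j-w_{j+1})\le O(d^2/m^2).$$
Hence $\Lambda(F)\ge-O(d^2/m^2)$, which is (13). ∎

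## 6. Corank bounded by a multiple of the rank

We use the count behind Tits's bound for Steiner systems. At most one hyperplane contains $d$ or more elements of a given $(d+1)$-set, so
$$\sum_H\left[\binom{|H|}{d+1}+\binom{|H|}{d}(N-|H|)\right]\le\binom N{d+1}.$$
Equivalently,
$$\mathbb E\,b(\mathbf s)\le m(m+1),\qquad b(s)=s\bigl(m+d(m+1-s)\bigr).\tag{18}$$
If $M$ has no coloop, then $\mathbf s\le m-1$. The function $b$ is concave. Hence, if $K$ is a fixed positive integer, $m\le Kd$ and $m$ is large, then
$$b(s)\ge b(m-1)=(m-1)(m+2d)\qquad(K+3\le s\le m-1).\tag{19}$$

**Proposition 6.1.** *Fix an integer $K\ge1$. Let $M$ be paving with no coloop and $3\le m\le Kd$. If $N$ is sufficiently large in terms of $K$, then for some $l\in\{m-1,m\}$ we have $P_M(\xi_i)/f(\xi_i)>0$ for all $i$.*

*Proof.* Otherwise there is a sequence of counterexamples with $d\to\infty$, along which $m$ is constant or tends to infinity. In this proof, implied constants may depend on $K$. By (5), it suffices to show that eventually
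$$\Lambda(VA)>\mathbb E\,\Lambda(VD_{\mathbf s}).\tag{20}$$

We first collect estimates valid for both values of $l$. The polynomial $K_{D_s}$ is obtained by applying $-(d+\vartheta)(d-1+\vartheta)(2+\vartheta)$ to $I(0)-I$. So Lemma 3.2(4) and (6) give
$$\|VD_s\|=O(s),\qquad\|VR\|=O(m^2),\qquad\|VA\|=O(m^2/d).$$
By (2), $(VA)(\kappa)\ge m(m+1)(1-O(1/d))$. Put $\theta=m/N\le K/(K+1)$. By (17) and Lemma 3.2(1), the residue of $VA$ at $-j$ is nonpositive for $j=m$. For $j<m$ it lies in
$$\bigl[\,0,\ m(m+1)V(-j)\,\theta^{m-1-j}\,\bigr].\tag{21}$$

For $1\le s\le m-1$, put $\Upsilon=V(a-2)\Phi_s(k-1,a)$, so that $VD_s=V\chi-k(k-1)\Upsilon$. Using (7) with $e=d-2$, set
$$\gamma_j=\frac{V(-j)(d+j-2)\,c_{j+1}}{\kappa+j}\qquad(-1\le j\le s).$$
The residue of $\Upsilon$ at $-j$ is $(\kappa+j)\gamma_j$. We have $\gamma_j\ge0$ for $j<s$, $\gamma_s\le0$, and $\gamma_j=0$ for $j>l-2$. By (3), $VD_s=O(k)$ at infinity, so (12) gives
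$$\Lambda(VD_s)=(VD_s)(\kappa)+\sum_{j=1}^s\gamma_jy_j+O(s).\tag{22}$$

**Case 1: $m$ is constant.** Take $l=m-1$, and let implied constants depend on $m$.

By Lemma 4.1(b), the pole of $VA$ at $-m$ contributes nonnegatively in (12). Its other nonpositive poles have $j\le m-3$. By (21) their residues are $O(d^{-2})$, so by Lemma 4.1(d) they contribute $O(1/d)$. Hence
$$\Lambda(VA)\ge m(m+1)-o(1).$$

By (3), $(VD_s)(\kappa)=sd+O(1)$. Also $\gamma_j=O(1/d)$. So (22) gives $\Lambda(VD_1)\le d+O(1)$, and $\Lambda(VD_s)=O(d)$ for every $s$. By (18), $p_1\le(m+1)/(d+1)$.

For $s\ge2$, the complements of the hyperplanes of excess $s$ have $r=m+1-s\ge2$ elements. Two of them have union of size at least $m+2$, so they share fewer than $r-2$ elements. There are therefore at most $\binom N{r-2}$ such hyperplanes, and
$$p_s\le\binom N{r-2}\binom{d-1+s}s\Big/\binom N{m+1}=O(d^{-2}).$$
The right side of (20) is thus at most $m+1+o(1)$, and (20) follows.

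**Case 2: $m\to\infty$.** Take $l=m$.

Use (21), Lemma 4.1(d), and $(j+1)(m-j)\ge m$ for $0\le j\le m-2$. The sum in (12) for $VA$ is then
$$O\Bigl(d\sum_{i\ge1}(i+1)^4\theta^i\Bigr)=O(d\theta)=O(m).$$
Hence $\Lambda(VA)\ge m^2-O(m)$.

Next we bound (22) uniformly in $s$. The function $\Upsilon$ tends to $1$ at infinity, and $\|\Upsilon\|=O(1/d)$. Evaluating its partial fraction expansion at $\kappa$, and using $\chi(\kappa)=1+O(1/d)$, gives
$$\sum_{j=-1}^s\gamma_j=\Upsilon(\kappa)-\chi(\kappa)+O(1/d).$$
By (2), $\Upsilon(\kappa)\ge\chi(\kappa)$. Let $y^*=y_{\min(s,m-2)}\in[0,Y]$. The signs of the $\gamma_j$ and the monotonicity of the $y_j$ give
$$\sum_{j=1}^s\gamma_jy_j\le y^*\sum_{j=-1}^s\gamma_j\le Y\bigl(\Upsilon(\kappa)-\chi(\kappa)\bigr)+O(d).$$
Since $V(\kappa)-Y=m(N-2)$, we obtain
$$\Lambda(VD_s)\le\chi(\kappa)\bigl(V(\kappa)-Y\bigr)+O(d)\le mN+O(d).$$
By (19), uniformly for $K+3\le s\le m-1$,
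$$\Lambda(VD_s)\le\Bigl(\frac{K+1}{K+2}+o(1)\Bigr)b(s).\tag{23}$$

Now let $1\le s<K+3$. Lemma 3.2(1) gives $\gamma_s\sim-2m^2/d$ and $\sum_{j<s}\gamma_j\sim2m^2/d$. By Lemma 4.1(c), $y_j\le(1-s^{-3})y_s$ for $1\le j<s$. So the sum in (22) is eventually nonpositive. By (3), $(VD_s)(\kappa)=O(d)=o(b(s))$. Hence (23) holds for these $s$ too.

By (18), the right side of (20) is at most $\bigl(\frac{K+1}{K+2}+o(1)\bigr)m^2$, and (20) follows. ∎

## 7. Proofs of Theorems 1 and 2

The signs at the points $\xi_i$ will locate all but two zeros of $P_M=1+n_1x+n_2x^2+\cdots$. The next two lemmas locate the remaining two.

**Lemma 7.1.** *Let $M$ be paving with no coloop, $d\ge5$ and $m\ge3$. If $N$ is sufficiently large, then $n_1\ge2d^2$ and $n_1^2>4n_2$.*

*Proof.* Let $W$ be the number of hyperplanes. Then $n_1=W-N$ [EPW]. By (2), $A(2)\le\chi(2)$ and $B_s(2)\le\binom{s+2}2^{-1}$. Also $[x^2]G=\binom{d-1}2$. So (5) gives
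$$n_2\le\Sigma:=\binom N{d-1}\binom{d-1}2\,\mathbb E\binom{\mathbf s+2}2^{-1}=\sum_H\binom{|H|}{d-3}.$$
It suffices to prove that $W^2\ge20\Sigma$ and $W\ge4d^2+2N$.

Suppose $m\le d/3$. By concavity, $b(s)\ge b(1)=m(d+1)$ for $1\le s\le m$. So (18) gives $p_0\ge\frac12$. Then $W\ge\frac12\binom N{d-1}\ge\frac12\binom N4$ and $\Sigma\le d^2W$, which suffices.

Suppose $m>d/3$. For a $(d-3)$-set $S$, let $L_S$ be the number of hyperplanes containing $S$. Its average is
$$\bar L=\Sigma\Big/\binom N{d-3}=\binom{m+3}2\,\mathbb E\binom{\mathbf s+2}2^{-1}.$$
We claim that $\bar L\ge20d$. The contraction $M/S$ is simple of rank three, so $L_S\ge m+3$ by the de Bruijn–Erdős theorem. This settles $m\ge20d$. If $m<20d$, then (18) and (19) give $\Pr(\mathbf s<23)\ge\frac1{12}$. So $\bar L$ is at least a constant times $m^2$, and the claim follows.

Two hyperplanes share at most $d-2$ sets $S$. Hence
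$$(d-2)W^2\ge\sum_SL_S(L_S-1)\ge\Sigma(\bar L-1).$$
Therefore $W^2\ge20\Sigma\ge400d\binom N{d-3}$. For large $N$, this gives $W\ge10N^2$ if $d\ge7$, and $W\ge30N$ if $d\in\{5,6\}$. ∎

**Lemma 7.2.** *Let $d\ge7$, $n_1\ge2d^2$ and $n_1^2>4n_2$. If, for some $l$, we have $P_M(\xi_i)/f(\xi_i)>0$ for all $i$, then $M$ is good.*

*Proof.* By (9), $P_M(\xi_i)$ has sign $(-1)^{i-1}$, so $P_M$ has a zero in each interval $(\xi_{i+1},\xi_i)$. Its degree is at most $n+2$. If equality holds, its positive leading coefficient gives a further zero below $\xi_n$. Hence
$$P_M=Q\prod_i(1+r_ix),\qquad Q=1+q_1x+q_2x^2,$$
where the $r_i$ are distinct and $0<r_i<1/|\xi_i|$. In particular, $Q(\xi_1)>0$.

By (9), $r=\sum r_i\le d^2/2$, so $q_1=n_1-r\ge3d^2/2$. Since $n_2\ge q_2+q_1r$,
$$4q_2<n_1^2-4q_1r=(q_1-r)^2\le q_1^2 .$$
Thus $Q(-2/q_1)<0$. By (9), $\xi_1<-2/q_1<0$. So $Q$ has two distinct zeros in $(\xi_1,0)$. ∎

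**Proof of Theorem 2.** If $d\le4$, then $\deg P_M\le1$ and $M$ is good. If $M$ has a coloop, then $P_M=P_{m,d-1}$. If $M$ has no coloop and $m\le2$, it is sparse paving. Theorem Z covers the last two cases, and Lemma 7.1 then covers $d\in\{5,6\}$.

So assume that $d\ge7$, $m\ge3$, and there is no coloop. We will choose a large absolute constant $K$, and then $N_0$ in terms of $K$. Proposition 6.1 and Lemmas 7.1 and 7.2 settle the case $m\le Kd$.

Let $m>Kd$ and take $l=\infty$. For large $K$, the error term in (13) is smaller than $(d-1)/(4N)$. Since $\Lambda(\chi)\ge\frac12$,
$$\frac{P_M(\xi)}{\binom N{d-1}f(\xi)}>\mathbb E\,\Lambda(B_{\mathbf s})-\frac32\cdot\frac{d-1}N\Lambda(\chi).$$
By Proposition 5.1, the right side is nonnegative if $p_0\ge\frac32\cdot\frac{d-1}N$, which is condition (b). It is also nonnegative if
$$\mathbb E\,\omega(\mathbf s)\ge C_1d/N,\qquad C_1=9/(4c_*).\tag{24}$$
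By Lemma 7.2, this proves (a) and (b).

For (c) and (d), let $H_0$ be a largest hyperplane, and put $r=N-|H_0|\ge2$.

Suppose first that $r\le N/(20d)$. Consider sets $T\cup\{x\}$ with $T\subset H_0$, $|T|=d-2$ and $x\notin H_0$. Such a set is a hyperplane unless its closure contains another element $x'\notin H_0$. For fixed $x,x'$, two sets $T$ with this property cannot share $d-3$ elements. So there are at most $\binom{N-r}{d-3}/(d-2)=\binom{N-r}{d-2}/(m-r+3)$ of them. The number of hyperplanes of size $d-1$ is therefore at least
$$r\binom{N-r}{d-2}\Bigl(1-\frac{r-1}{m-r+3}\Bigr)\ge2\cdot0.9\binom{N-1}{d-2}\cdot0.9 .$$
So (b) holds.

Now suppose that $r>N/(20d)$. A random set of $d-3$ or $d-1$ elements lies in $H_0$ with probability at most $(1-r/N)^{d-3}<\frac{39}{40}$. Every other hyperplane $H$ satisfies $|H|+|H_0|\le N+d-2$, so it has excess at most $m/2$.

*Condition (c).* For $s\le m/2$ we have $b(s)\ge sd(m+1)/2$. By (18) and Markov's inequality,
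$$\Pr(\mathbf s\le160N/d)\ge\tfrac1{40}-\tfrac1{80}=\tfrac1{80}.$$
If $d\ge CN^{2/3}$, it follows that $\mathbb E\,\omega(\mathbf s)\ge\frac1{80}\min\{1,(C/160)^3d/N\}$. This gives (24) when $C$ and $K$ are large.

*Condition (d).* We follow the usual proof of Beck's theorem [B]. Let $S\not\subset H_0$ be a $(d-3)$-set. Then $M/S$ is a simple rank-three matroid on $\nu=m+3$ points, and its lines have at most $(\nu+1)/2$ points. It is orientable or representable over $\mathbb C$.

In either case, the number of lines with at least $t$ points is $O(\nu^2/t^3+\nu/t)$. This is the Szemerédi–Trotter bound, which holds over $\mathbb C$ [T] and for pseudolines [S]. Oriented matroids of rank three are represented by pseudolines [FL].

Summing dyadically, the lines with between $t_0$ and $\nu/t_0$ points cover $O(\nu^2/t_0)$ pairs of points. For large $\nu$ there are $O(t_0)$ longer lines. Their sizes sum to at most $\nu+O(t_0^2)$, so they cover at most $(\frac14+o(1))\nu^2$ pairs. Hence, for a suitable absolute constant $t_0$, at least a third of all pairs lie on lines with at most $t_0$ points.

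Thus $\Pr(\mathbf s\le t_0)\ge\frac1{120}$, and $\mathbb E\,\omega(\mathbf s)\ge1/(120t_0^2)$. This gives (24) when $K$ is large. ∎

**Proof of Theorem 1.** Put $\delta=c(N^{1/3}+\sqrt{N/d})$. If $\delta<1$, the matroid is sparse paving and Theorem Z applies.

Otherwise, by taking $c\le\frac14$ small, we may assume that $N\ge\max\{N_0,C^6\}$ and $16c^2C\le1$. Every excess satisfies $s\le2\delta\le4c\max\{N^{1/3},\sqrt{N/d}\}$. Hence $\omega(s)\ge\min\{1,d/(16c^2N)\}$. So Theorem 2(a) applies if $N\ge Cd$, and Theorem 2(c) applies if $N<Cd$. ∎

## 8. Proof of Theorem 3

The blocks of an $S(d-1,h,N)$ are the hyperplanes of a paving matroid of rank $d$. Fisher's inequality for a derived 2-design gives $h^2\le(1+o(1))N$. Pass to a subsequence with $h^2/N\to\sigma\in[C'^2/d,1]$. In particular, $d\ge C'^2$.

Replacing a block by all its $(d-1)$-subsets gives another paving matroid, and increases $p_0$ by $O(N^{-3})$. So, for any $\tau>0$, we can replace blocks in such a way that $h^2p_0\to\tau$. By (4), (5) and (6), the polynomials $h^2P_M/\binom N{d-1}$ then converge coefficientwise to $\Pi+\tau g$, where
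$$g=\chi G,\qquad\Pi=\Bigl(k(k-1)-2\sigma(k-1)\frac{a-1}a\Bigr)G .$$
Here we used $2(\kappa-k)-(d-1)\chi=-2(k-1)(a-1)/a$. By Hurwitz's theorem, it suffices to find $\tau>0$ for which $\Pi+\tau g$ has a nonreal zero.

Let $J(X)=\sum_{k\ge1}X^k/(k!\,(k-1)!)$. In terms of the Bessel function $J_1$, we have $J(-z^2/4)=-\frac z2J_1(z)$. So $J$ has a largest negative zero $X_1$, this zero is simple, and $X_1J'(X_1)>0$.

The coefficient of $X^k$ in $d^2G(X/d^2)$ is $(1+O(k^2/d))/(k!\,(k-1)!)$. Also $k(k-1)J=XJ$. Hence, uniformly on bounded subsets of $\mathbb C$,
$$d^2g(X/d^2)=J+O(1/d),\qquad d^2\Pi(X/d^2)=XJ-2\sigma(XJ'-J)+O(1/d).$$
For large $C'$, the largest negative zero $\zeta$ of $g$ therefore satisfies $d^2\zeta=X_1+O(1/d)$. Since $\sigma\ge C'^2/d$,
$$d^2\Pi(\zeta)=-2\sigma X_1J'(X_1)+O(1/d)<0 .$$

As $\sigma\le1$, the lowest term of $\Pi$ is a positive multiple of $x^2$. On $(\zeta,0)$ we have $g<0$. So $-\Pi/g$ tends to $-\infty$ at $\zeta$, is positive just to the left of $0$, and tends to $0$ at $0$. It therefore has a positive local maximum value $\tau^*$ at some point of $(\zeta,0)$.

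For $\tau$ slightly larger than $\tau^*$, the polynomial $\Pi+\tau g$ has zeros near that point, and none of them is real. ∎

## References

- [B] J. Beck, *On the lattice property of the plane and some problems of Dirac, Motzkin and Erdős in combinatorial geometry*, Combinatorica 3 (1983).
- [BHMPW] T. Braden, J. Huh, J. Matherne, N. Proudfoot, B. Wang, *Singular Hodge theory for combinatorial geometries*, arXiv:2010.06088.
- [CL] R. Cheng, S. Liu, *Kazhdan–Lusztig polynomials of matroids need not be unimodal*, arXiv:2607.24186.
- [EPW] B. Elias, N. Proudfoot, M. Wakefield, *The Kazhdan–Lusztig polynomial of a matroid*, Adv. Math. 299 (2016).
- [FL] J. Folkman, J. Lawrence, *Oriented matroids*, J. Combin. Theory Ser. B 25 (1978).
- [FNV] L. Ferroni, G. Nasr, L. Vecchi, *Stressed hyperplanes and Kazhdan–Lusztig gamma-positivity for matroids*, Int. Math. Res. Not. (2023); arXiv:2110.08869.
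- [FV] L. Ferroni, L. Vecchi, *Matroid relaxations and Kazhdan–Lusztig non-degeneracy*, Algebr. Comb. 5 (2022).
- [GLXYZ] A. Gao, L. Lu, M. Xie, A. Yang, P. Zhang, *The Kazhdan–Lusztig polynomials of uniform matroids*, Adv. in Appl. Math. 122 (2021).
- [GPY] K. Gedeon, N. Proudfoot, B. Young, *Kazhdan–Lusztig polynomials of matroids: a survey of results and conjectures*, Sém. Lothar. Combin. 78B (2017).
- [H] M. Huber, *On the Cameron–Praeger conjecture*, arXiv:0904.3239.
- [RS] Q. Rahman, G. Schmeisser, *Analytic Theory of Polynomials*, Oxford University Press, 2002.
- [S] L. Székely, *Crossing numbers and hard Erdős problems in discrete geometry*, Combin. Probab. Comput. 6 (1997).
- [T] C. Tóth, *The Szemerédi–Trotter theorem in the complex plane*, Combinatorica 35 (2015).
- [XZ] M. Xie, Z.-R. Zhang, *Unimodality of Kazhdan–Lusztig polynomials of sparse paving matroids*, arXiv:2609.40084.
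- [Z] P. B. Zhang, *Real-rootedness of Kazhdan–Lusztig polynomials of sparse paving matroids*, arXiv:2610.07099.
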